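# Sharp thresholds for robust sequence submodular maximization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We must choose a sequence of $k$ elements, after which an adversary removes up to $\tau$ of them. Sallam, Zheng, Wu and Ji gave approximation ratio $(1-1/e)/(1+\tau)$ for this problem. Under their hypotheses we obtain $(k-\tau)/(2k-\tau)$, deterministically and for every $\tau<k$. For $\tau=o(k)$ we determine the best ratios achievable with polynomially many value queries. If $\tau=O(\log n)$, the threshold is $1-1/e$. If $\tau=\omega(\log n)$, it is $1/2$ for deterministic algorithms and $2-\sqrt2$ for randomized ones. These results also improve the ratio $0.387$ known for set functions. We further show that no constant ratio is possible for all $\tau$, and we improve the guarantees for contiguous removals and for approximately monotone, order-dependent objectives.

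## 1. The problem and the results

We use the model of Sallam et al. [1]. Let $V$ have $n\ge k$ elements, let $1\le\tau<k$, and put $m=k-\tau$.

Sequences have no repeated elements. The sequence $X\oplus Y$ is $X$ followed by those elements of $Y$ that are not in $X$. The sequence $S-Z$ is $S$ with the elements of the set $Z$ deleted. The objective $h\ge0$ satisfies $h(())=0$, and we write $h(Y\mid X)=h(X\oplus Y)-h(X)$. Define
$$\operatorname{val}(S)=\min_{|Z|\le\tau}h(S-Z),\qquad \mathrm{OPT}=\max_{|S|\le k}\operatorname{val}(S).$$
An algorithm has ratio $\rho$ if $\mathbb E\operatorname{val}(S)\ge\rho\,\mathrm{OPT}$ on every instance. In particular, the adversary sees the outcome of any randomization. Algorithms have a value oracle and use exact arithmetic and sampling.

The following are Assumptions 1, 2 and 5 of [1].

* **(A)** The function $h$ is forward monotone, $h(X\oplus Y)\ge h(X)$, and backward monotone, $h(X\oplus Y)\ge h(Y)$. Also $h(W\mid X)\ge h(W\mid Y)$ whenever $X$ is a prefix of $Y$.
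* **(B)** The same as (A), with "subsequence" in place of "prefix".
* **(C)** The function $h$ is forward monotone, and for some $\alpha,\mu_1,\mu_3\in(0,1]$:
  * $h(X\oplus Y)\ge\alpha h(Y)$;
  * $h((v)\mid X)\ge\mu_1h((v)\mid Y)$ whenever $X$ is a prefix of $Y$;
  * $h(W\mid X)\ge\mu_3h(W\mid Y)$ whenever $X$ is a subsequence of $Y$.

### Previous results

Sallam et al. [1] prove the following ratios.

* Under (B), $(1-1/e)/(1+\tau)$.
* Under (A) with $\tau=1$, a ratio between $0.316$ and $0.388$.
* Under (A), a ratio between $0.245$ and $0.286$ when only a contiguous block may be removed from the output. Their benchmark is still $\mathrm{OPT}$ as defined above.
* Under (C), $\alpha^2\mu_1\mu_3(1-e^{-\mu_1})/(\mu_1+\alpha\tau)$.

Lemma 6 below shows that (A) forces $h$ to be a monotone submodular set function. We must therefore also compare with the results for sets.

* Orlin, Schulz and Udwani [2] obtain $0.387-o(1)$ for $\tau=o(\sqrt k)$, a randomized $1-1/e-\varepsilon$ for constant $\tau$, and $1/m$ for all $\tau$. They also show that $1-1/e$ cannot be beaten with polynomially many queries.
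* Bogunovic, Mitrović, Scarlett and Cevher [3] extend $0.387-o(1)$ to $\tau=o(k/\log^3k)$. They ask whether a constant ratio is possible when $\tau=ck$.
* Bogunovic, Zhao and Cevher [4] and Tzoumas et al. [5] allow larger $\tau$. Their bounds depend on a superadditivity ratio and on curvature, respectively, and give no constant for general submodular functions when $\tau=ck$.

### New results

**Theorem 1.** Under (A), a deterministic polynomial-time algorithm has ratio
$$\frac{k-\tau}{2k-\tau}\qquad\text{for all }1\le\tau<k.$$

This ratio is at least $1/(2+\tau)>(1-1/e)/(1+\tau)$, so it improves [1] for every $k$ and $\tau$. It also beats the special bound of [1] for $\tau=1$, and it answers the question of [3] for all monotone submodular functions.

**Theorem 2.** For every $\varepsilon>0$ there is $\delta>0$ such that, under (A) and for $\tau\le\delta k$:

* (a) a randomized polynomial-time algorithm has ratio $2-\sqrt2-\varepsilon$, where $2-\sqrt2\approx0.586$;
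* (b) a deterministic algorithm running in time $2^{O_\varepsilon(\tau)}\operatorname{poly}(n)$ has ratio $1-1/e-\varepsilon$.

**Theorem 3.** For every $\varepsilon>0$ there are $c,K>0$ such that the following hold, even under (B), whenever $n\ge Kk$ and $M:=\min\{\tau,m\}\ge K$.

* (a) Every deterministic algorithm making at most $e^{cM}$ queries has ratio at most $1/2+\varepsilon$.
* (b) Every randomized algorithm making at most $e^{cM}$ queries has ratio at most $2-\sqrt2+\varepsilon$.
* (c) If $\tau\ge k/2$, every randomized algorithm making at most $Q$ queries has ratio at most $(1+\varepsilon)m/k+(Q+2)e^{-cm^2/k}$.

Together with the $1-1/e$ barrier from [2], these theorems give the optimal asymptotic ratios for polynomially many queries.

| Regime | Deterministic | Randomized |
|---|---|---|
| $\tau=o(k)$ and $\tau=O(\log n)$ | $1-1/e$ | $1-1/e$ |
| $\tau=o(k)$ and $\tau=\omega(\log n)$ | $1/2$ | $2-\sqrt2$ |
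| $m=o(k)$ and $m^2=\omega(k\log n)$ | $(1+o(1))\,m/k$ | $(1+o(1))\,m/k$ |

Taking $m=\lceil\sqrt k\log k\rceil$ and $n=O(k)$ in Theorem 3(c) shows that no constant ratio holds for all $\tau$. We do not determine the exact threshold when $\tau/k$ is a fixed constant.

**Theorem 4.** Assume (A), and suppose that only a contiguous block of at most $\tau$ elements is removed from the output. Then a deterministic polynomial-time algorithm retains value at least $\mathrm{OPT}/3$ for every $\tau$. For $\tau\le\delta(\varepsilon)k$, it retains at least $(1-1/e-\varepsilon)\mathrm{OPT}$.

**Theorem 5.** Under (C), a deterministic algorithm making $O(nk)$ queries has ratio $\alpha^2\mu_1\mu_3(1-\tau/k)/9$.

Assumption (C) allows the value to depend on the order. Theorem 5 removes the $1/\tau$ decay from the bound of [1], and improves that bound whenever $\alpha\tau(1-\tau/k)\ge6$.

### Ideas and credit

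Our main tool is a greedy rule that maximizes a worst-case density. It selects a set that allows us to cap the marginal value of every other element.

The capping connects robustness to removals with the *addition-robust* problem of Dütting et al. [6]. Fu, Zhang and Tao [7] proved that $2-\sqrt2$ is the query threshold for that problem. We transfer this threshold in both directions. The algorithm needs a product distribution, because our adversary sees the output. The lower bound needs a gadget that turns an unknown addition into a removal that queries cannot detect. Other borrowed ideas are credited where they are used.

In the proofs we assume $\varepsilon\le1/20$ and allow errors of size $O(\varepsilon)$. Rescaling $\varepsilon$ gives the stated results.

## 2. Preliminaries

**Lemma 6.** If $h(X\oplus Y)\ge\alpha h(Y)$ always holds, then $h(X)\ge\alpha h(Y)$ whenever $X$ contains all elements of $Y$. Moreover, (A) and (B) are both equivalent to the statement that $h(S)=f(\{\text{elements of }S\})$ for a monotone submodular $f$ with $f(\emptyset)=0$.

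*Proof.* If $X$ contains all elements of $Y$, then $X\oplus Y=X$. This gives the first claim. With $\alpha=1$, it shows that any two orderings of the same set have equal value. The remaining conditions of (A) then say that the resulting set function is monotone and submodular. Conversely, every such function satisfies (B), and (B) implies (A). ∎

In Sections 3–5 we therefore work with set functions. We write $A+v=A\cup\{v\}$ and $f(v\mid A)=f(A+v)-f(A)$.

We use the following observation from [1, 2], which holds for any $h$:
$$\text{if }|Z|\le\tau,\text{ then some }O_Z\text{ avoiding }Z\text{ has }|O_Z|\le m\text{ and }h(O_Z)\ge\mathrm{OPT}.\tag{1}$$
To see this, take an optimal solution and delete its elements that lie in $Z$. Continue deleting until $\tau$ elements are gone or none remain.

We also use two published results.

* Submodular functions can be minimized in polynomial time [8].
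* Suppose $u\ge0$ is monotone submodular with marginals at most $\lambda$, and the random set $R$ contains elements independently. With $\mu=\mathbb Eu(R)$, we have [9]
$$\Pr[u(R)\le(1-\varepsilon)\mu]\le e^{-\varepsilon^2\mu/(2\lambda)}.\tag{2}$$

## 3. Bottleneck greedy: proof of Theorem 1

For $v\notin S$, define the score
$$\sigma_S(v)=\min_{A\subseteq S}\frac{f(A+v)}{|A|+1}.$$

**Algorithm.** Start with $S_0=\emptyset$. At step $i$, choose $v_i\notin S_{i-1}$ of maximum score $\lambda_i=\sigma_{S_{i-1}}(v_i)$, and set $S_i=S_{i-1}+v_i$. Output $S_k$.

The algorithm does not need to know $\tau$.

Scores are computed by the discrete Newton method. Start with $A=S$. Put $q=f(A+v)/(|A|+1)$, and minimize the submodular function $f(A'+v)-q(|A'|+1)$ over $A'\subseteq S$. If the minimum is zero, then $q$ is the score. Otherwise replace $A$ by the minimizer and repeat. Comparing two consecutive minimizations shows that $|A|$ strictly decreases, so there are at most $|S|+1$ rounds.

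**Lemma 7 (capping).** Fix $b\ge1$, put $B=S_b$ and $\lambda=\lambda_b$, and define
$$G(T)=\min_{A\subseteq B}\bigl\{f(T\cup A)+\lambda|B\setminus A|\bigr\}\qquad(T\subseteq V).$$
Then:

* (i) $f(A)\ge\lambda|A|$ for every $A\subseteq B$;
* (ii) $G$ is monotone, submodular and computable in polynomial time;
* (iii) $f(T)\le G(T)\le f(T)+\lambda|B\setminus T|$ for every $T$;
* (iv) $G(v\mid T)\le\lambda$ for every $v\notin B$ and every $T$.

*Proof.* Scores cannot increase as $S$ grows, so $\lambda_1\ge\lambda_2\ge\cdots$.

(i) If $v_i$ is the last selected element of a nonempty $A\subseteq B$, then $f(A)/|A|\ge\lambda_i\ge\lambda$.

(ii) Monotonicity is clear, and evaluating $G$ is one submodular minimization. Let $A_1,A_2$ attain $G(T_1),G(T_2)$. Submodularity and monotonicity of $f$ give
$$f(T_1\cup A_1)+f(T_2\cup A_2)\ge f(T_1\cup T_2\cup A_1\cup A_2)+f\bigl((T_1\cap T_2)\cup(A_1\cap A_2)\bigr).$$
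The penalty $\lambda|B\setminus A|$ is modular in $A$. Hence $G(T_1)+G(T_2)\ge G(T_1\cup T_2)+G(T_1\cap T_2)$.

(iii) The lower bound follows from monotonicity. For the upper bound, take $A=B\cap T$.

(iv) By (i), $G(\emptyset)=\lambda b$. For $v\notin B$ we have $\sigma_B(v)\le\sigma_{S_{b-1}}(v)\le\lambda$. So some $A\subseteq B$ satisfies $f(A+v)\le\lambda(|A|+1)$, which gives $G(\{v\})\le\lambda(b+1)$. Now apply submodularity. ∎

**Proof of Theorem 1.** Apply Lemma 7 with $b=k$. Fix $Z$ with $|Z|\le\tau$ and put $Y=B\setminus Z$. By (i), $f(Y)\ge\lambda m$. Every element of $O_Z\setminus Y$ lies outside $B$. Therefore (iii) and (iv) give
$$\mathrm{OPT}\le G(Y\cup O_Z)\le G(Y)+\lambda m\le f(Y)+\lambda\tau+\lambda m\le\Bigl(1+\frac km\Bigr)f(Y).$$
Finally, $m/(m+k)=(k-\tau)/(2k-\tau)$. ∎

## 4. Proofs of Theorems 2 and 4

### 4.1 Reduction to objectives with small marginals

Choose an integer $C$ such that
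$$\ln(eC/\varepsilon)\le\varepsilon^2(C-1)/8.\tag{3}$$
In particular, $C-1\ge8/\varepsilon^2$. Put $\delta=\varepsilon/C$ and $b=C\tau$. If $1\le\tau\le\delta k$, then $b\le\varepsilon k$ and $k\ge\varepsilon^{-3}$.

Take $B,\lambda,G$ from Lemma 7 and let $X=V\setminus B$. Since $B$ is feasible, Lemma 7(i) gives $\mathrm{OPT}\ge\lambda(b-\tau)$. Thus
$$\lambda\tau\le\frac{\mathrm{OPT}}{C-1}\le\varepsilon\,\mathrm{OPT}.\tag{4}$$

Let $\mathcal D=\{D\subseteq B:|D|\le\tau\}$. It has $N\le(eC)^\tau$ members. For $T\subseteq X$, put
$$g(T)=G(T),\qquad g_D(T)=G\bigl(T\cup(B\setminus D)\bigr).$$
These functions are monotone and submodular. They satisfy $g_D\ge g$ and $g_D(v\mid T)\le g(v\mid T)\le\lambda$.

By Lemma 7(iii) and (iv), for every $Z$ with $|Z|\le\tau$,
$$f\bigl((B\cup T)\setminus Z\bigr)\ge G\bigl((B\cup T)\setminus Z\bigr)-\lambda|Z\cap B|\ge g_{Z\cap B}(T)-\lambda\tau.\tag{5}$$
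If $O^*$ is optimal, then $O=O^*\setminus B$ satisfies
$$|O|\le k,\qquad g_D(O)\ge f(O^*\setminus D)\ge\mathrm{OPT}\quad\text{for all }D\in\mathcal D.\tag{6}$$

It therefore suffices to find $T\subseteq X$ with $|T|\le k-b$ for which all the values $g_D(T)$ are large, and to output $B\cup T$. If $\lambda=0$, each $g_D$ is constant, and (5) and (6) show that $B$ is optimal. We assume $\lambda>0$ from now on.

### 4.2 Proof of Theorem 2(b)

We use exponential weights, a standard device for multiple objectives (compare [10]). Put $\eta=\varepsilon/\lambda$ and
$$\Theta(T)=-\frac1\eta\ln\Bigl(\frac1N\sum_{D\in\mathcal D}e^{-\eta g_D(T)}\Bigr)\ge0.$$
Starting from $T=\emptyset$, perform $k-b$ greedy steps for $\Theta$.

Consider one step, and let $p$ be the probability vector with $p_D$ proportional to $e^{-\eta g_D(T)}$. Nonnegativity of relative entropy gives
$$\sum_Dp_Dg_D(T)=\Theta(T)-\frac1\eta\sum_Dp_D\ln(Np_D)\le\Theta(T).$$
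By (6) and submodularity, some $v\in X$ therefore satisfies
$$\sum_Dp_Dg_D(v\mid T)\ge\frac{\mathrm{OPT}-\Theta(T)}k.$$
We have $\eta g_D(v\mid T)\le\varepsilon$, and $1-e^{-a}\ge(1-\varepsilon)a$ for $0\le a\le\varepsilon$. Using also $-\ln y\ge1-y$, we obtain
$$\Theta(T+v)-\Theta(T)=-\frac1\eta\ln\sum_Dp_De^{-\eta g_D(v\mid T)}\ge\frac{1-\varepsilon}{k}\bigl(\mathrm{OPT}-\Theta(T)\bigr).$$
After $k-b\ge(1-\varepsilon)k$ steps, $\Theta(T)\ge(1-e^{-(1-\varepsilon)^2})\mathrm{OPT}$.

For every $D$ we have $g_D(T)\ge\Theta(T)-(\ln N)/\eta$. By (3) and (4),
$$\frac{\ln N}{\eta}\le\frac{\lambda\tau\ln(eC)}{\varepsilon}\le\varepsilon\,\mathrm{OPT}.$$
Now (4) and (5) give ratio $1-1/e-O(\varepsilon)$. The running time is $N\operatorname{poly}(n)$. ∎

### 4.3 Proof of Theorem 2(a)

For $x\in\mathbb R_{\ge0}^X$, let $R(x)$ contain each $v$ independently with probability $1-e^{-x_v}$.

The next lemma is a product-distribution counterpart of the robust core of [7]. Its proof uses a non-oblivious potential in the spirit of Filmus and Ward [11].

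**Lemma 8.** Let $1\le\ell\le k$ be an integer. In randomized polynomial time one can compute $x\ge0$ with $\sum_vx_v=\ell$ such that the following holds with probability at least $1-\varepsilon$. For every $D\in\mathcal D$ and every $U\subseteq X$ with $|U|\le\ell$,
$$\mathbb E\,g_D(R(x))\ge(2-\sqrt2)\bigl(g_D(U)-3\lambda\bigr).$$

*Proof.* For a set function $u$, write $\hat u(x)=\mathbb Eu(R(x))$. Direct differentiation gives $\partial_v\hat u(x)=\mathbb E\,u(v\mid R(x))$. Applying this twice shows that all second partial derivatives of $\hat g$ and $\hat g_D$, including the diagonal ones, lie in $[-\lambda,0]$.

Put $\theta=\sqrt2$ and define
$$\Phi(x)=\frac1\theta\int_0^\theta\frac{\hat g(tx)-g(\emptyset)}t\,dt,\qquad\text{so that}\qquad\partial_v\Phi(x)=\frac1\theta\int_0^\theta(\partial_v\hat g)(tx)\,dt.$$
On the simplex $\{x\ge0:\sum_vx_v=\ell\}$ we have $0\le\Phi\le\lambda\ell$. All second partial derivatives of $\Phi$ lie in $[-\lambda,0]$. Moreover,
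$$x\cdot\nabla\Phi(x)=\frac{\hat g(\theta x)-g(\emptyset)}\theta.$$

*Finding a nearly stationary point.* Let $\Gamma_v(x)=(\ell\mathbf 1_v-x)\cdot\nabla\Phi(x)$. Start anywhere in the simplex and repeat the following steps.

1. Estimate each coordinate of $\nabla\Phi(x)$ to within $\lambda/(2\ell)$. This determines each $\Gamma_v(x)$ to within $\lambda$.
2. If every estimate of $\Gamma_v(x)$ is at most $2\lambda$, stop.
3. Otherwise choose $v$ whose estimate exceeds $2\lambda$, and replace $x$ by $x+(\ell\mathbf 1_v-x)/(4\ell^2)$.

A move has $\ell_1$-length at most $1/(2\ell)$. If the estimates are accurate, it therefore increases $\Phi$ by at least
$$\frac{\lambda}{4\ell^2}-\frac\lambda2\Bigl(\frac1{2\ell}\Bigr)^2=\frac\lambda{8\ell^2}.$$
So accurate estimates lead to at most $8\ell^3$ moves, and we stop in any case after $8\ell^3+1$ rounds.

Each gradient coordinate is the expectation of a variable in $[0,\lambda]$ that we can sample, namely $g(v\mid R(tx))$ with $t$ uniform in $[0,\theta]$. By Hoeffding's inequality, $O(\ell^2\log(n/\varepsilon))$ samples per estimate make all estimates accurate with probability at least $1-\varepsilon$. In that case the final point satisfies
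$$\ell\max_v\partial_v\Phi(x)\le\frac{\hat g(\theta x)}\theta+3\lambda.\tag{7}$$

*Using stationarity.* Fix $D$ and $U$. The function $\psi(t)=\hat g_D(tx)$ is concave, and $\psi(t)\ge\hat g(tx)$. Since the marginals of $g_D$ are at most those of $g$,
$$g_D(U)\le\mathbb E\,g_D(U\cup R(tx))\le\psi(t)+\sum_{v\in U}(\partial_v\hat g)(tx).$$
Average this over $t\in[0,\theta]$. Jensen's inequality and (7) give
$$g_D(U)-3\lambda\le\psi(\theta/2)+\frac{\psi(\theta)}\theta\le\Bigl(1+\frac1\theta\Bigr)\psi\Bigl(\frac{\theta/2+1}{1+1/\theta}\Bigr).$$
For $\theta=\sqrt2$, the last argument equals $1$ and $(1+1/\theta)^{-1}=2-\sqrt2$. ∎

Apply Lemma 8 with $\ell=\lfloor(1-2\varepsilon)k\rfloor\ge(1-3\varepsilon)k$. Draw $T=R(x)$. Output $B\cup T$ if it has at most $k$ elements, and output $B$ otherwise.

Suppose the conclusion of Lemma 8 holds. For each $D$, submodularity and (6) give a set $U\subseteq O$ with $|U|\le\ell$ and $g_D(U)\ge(\ell/k)\mathrm{OPT}$. By (4),
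$$\mu_D:=\mathbb E\,g_D(T)\ge(2-\sqrt2)(1-6\varepsilon)\mathrm{OPT}\ge\mathrm{OPT}/4.$$
By (2), (4) and (3),
$$\Pr\bigl[\exists D:\ g_D(T)\le(1-\varepsilon)\mu_D\bigr]\le(eC)^\tau e^{-\varepsilon^2(C-1)\tau/8}\le\varepsilon.$$
The mean and variance of $|T|$ are at most $\ell$. Chebyshev's inequality gives
$$\Pr[|T|>(1-\varepsilon)k]\le\frac1{\varepsilon^2k}\le\varepsilon.$$
So with probability at least $1-3\varepsilon$, the output is $B\cup T$ and every $g_D(T)$ is at least $(2-\sqrt2-O(\varepsilon))\mathrm{OPT}$. Inequalities (4) and (5) finish the proof. ∎

### 4.4 Proof of Theorem 4

If $\tau\le\delta k$, place $B$ first in the output. A contiguous block then meets $B$ in an interval. Run the algorithm of Section 4.2 with $\mathcal D$ restricted to the intervals of length at most $\tau$, including the empty one. Now $N\le b^2+1$, so the running time is polynomial. The analysis is unchanged.

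If $\tau\le k/2$, Theorem 1 gives at least $1/3$.

If $\tau>k/2$, then $m<\tau$. Choose $m$ elements $P_1$ by the ordinary greedy algorithm on $V$. Then choose $m$ elements $P_2$ by a fresh greedy run on $V\setminus P_1$. Output $P_1$, then $k-2m$ arbitrary other elements, and then $P_2$ in reverse order.

After any block of at most $\tau$ elements is removed, the first $\lceil m/2\rceil$ greedy choices of $P_1$ or of $P_2$ survive. By (1), each of the two ground sets contains a set of size at most $m$ and value at least $\mathrm{OPT}$. The standard greedy bound [12] says that the first $i$ choices then have value at least $(1-e^{-i/m})\mathrm{OPT}$. Finally, $1-e^{-1/2}>1/3$. ∎

## 5. Lower bounds: proof of Theorem 3

Write $a_+=\max\{a,0\}$. Suppose $P$ is a uniformly random subset of prescribed size in a set $H$, and $J\subseteq H$ is fixed. For $a>0$,
$$a\ge\frac{6|J||P|}{|H|}\quad\Longrightarrow\quad\Pr[|J\cap P|>a]\le2^{-a}.\tag{8}$$
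Indeed, with $j=\lfloor a\rfloor+1$, the probability is at most $\binom{|J|}{j}(|P|/|H|)^j\le(e/6)^j$.

### 5.1 A gadget that hides a removal

Put $r=\lfloor\varepsilon M/12\rfloor$, which is positive when $K$ is large. Partition $V=X\sqcup H$ with $|H|=\tau+r$. We write subsets of $V$ as $A\cup J$, with $A\subseteq X$ and $J\subseteq H$.

Call a pair $f_0,f_1$ of monotone submodular functions on $X$ *admissible* if $f_0(\emptyset)=0$ and the difference $d=f_1-f_0$ is nonincreasing with values in $[0,1]$. For such a pair and an $r$-element set $P\subseteq H$, define
$$w(J)=\Bigl(\frac{|J\cap P|}r-\varepsilon\Bigr)_+,\qquad F(A\cup J)=\min\Bigl\{1-\varepsilon,\ f_0(A)+\frac{|J|}r-w(J)\bigl(1-d(A)\bigr)\Bigr\}.$$
Fix an order on $X$. For a feasible $S$, let $A_S$ consist of the first $\min\{m,|S\cap X|\}$ elements of $S\cap X$.

**Lemma 9.** The function $F$ is monotone submodular with $F(\emptyset)=0$. It has the following properties.

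* (i) If $|J|\ge2r$ or $|J\cap P|\le\varepsilon r$, then $F(A\cup J)=\min\{1-\varepsilon,f_0(A)+|J|/r\}$. For fixed $J$ and uniformly random $P$, this condition fails with probability at most $2^{-\varepsilon r}$.
* (ii) Every feasible $S$ satisfies $\operatorname{val}(S)\le f_1(A_S)+\varepsilon$.
* (iii) Suppose $O\subseteq X$ has $m$ elements, and $f_1(A)\ge1-2\varepsilon$ for every $A\subseteq O$ with $|A|\ge(1-\varepsilon)m$. Then $\mathrm{OPT}\ge1-2\varepsilon$.

*Proof.* Truncation at a constant preserves monotone submodularity, so consider the untruncated expression.

The marginal of $v\in X\setminus A$ is
$$(1-w(J))f_0(v\mid A)+w(J)f_1(v\mid A).$$
It is nonnegative and nonincreasing in $A$. It is also nonincreasing in $J$, because $w$ is nondecreasing and $f_1(v\mid A)\le f_0(v\mid A)$.

The marginal of $v\in H\setminus J$ is
$$\frac1r-w(v\mid J)(1-d(A)).$$
Here $w(v\mid J)\in[0,1/r]$ is nondecreasing in $J$, by convexity. The factor $1-d(A)\in[0,1]$ is nondecreasing in $A$. So this marginal is also nonnegative and nonincreasing.

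(i) If $|J|\ge2r$, both sides equal $1-\varepsilon$. If $|J\cap P|\le\varepsilon r$, then $w(J)=0$. For $|J|<2r$, apply (8), using $12r^2/\tau\le\varepsilon r$.

(ii) Delete every element of $S$ outside $A_S\cup P$. If $|S\cap X|\le m$, this deletes at most $|H\setminus P|=\tau$ elements. Otherwise it deletes at most $k-m=\tau$ elements. Since $w(P)=1-\varepsilon$, what remains has value at most
$$F(A_S\cup P)\le f_0(A_S)+\varepsilon+(1-\varepsilon)d(A_S)\le f_1(A_S)+\varepsilon.$$

(iii) Select $H$ together with $m-r$ elements of $O$, which makes $k$ elements in total. Let $A\cup J$ be what survives a removal. Then $|J|\ge r$ and $|A|+|J|\ge m$.

If $|J|\ge2r$, the value is $1-\varepsilon$. Otherwise $|A|\ge m-2r\ge(1-\varepsilon)m$, and the untruncated expression is at least
$$f_0(A)+1-(1-d(A))=f_1(A)\ge1-2\varepsilon.\qquad∎$$

### 5.2 Proof of part (a)

We use the perfect-alignment example of [6] as the admissible pair. Put $f_0(A)=|A|/(2m)$. Run the deterministic algorithm on the valid instance
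$$F_{\rm ref}(A\cup J)=\min\{1-\varepsilon,f_0(A)+|J|/r\},$$
and let $S$ be its output.

Suppose it makes fewer than $2^{\varepsilon r}$ queries. By a union bound, some $P$ satisfies the condition of Lemma 9(i) for all of them.

Choose disjoint $m$-element sets $W,O\subseteq X$ with $A_S\subseteq W$, and put $f_1(A)=|A\cup W|/(2m)$. The pair is admissible, since $d(A)=|W\setminus A|/(2m)$.

The resulting $F$ agrees with $F_{\rm ref}$ on every query, so the algorithm again outputs $S$. Lemma 9 gives
$$\operatorname{val}(S)\le\tfrac12+\varepsilon,\qquad \mathrm{OPT}\ge1-2\varepsilon.$$
Since $r=\Omega(\varepsilon M)$, part (a) follows. ∎

### 5.3 Proof of part (b)

Put $\theta=\sqrt2$ and $s=1-1/\sqrt2$, and define
$$\varphi(t)=\begin{cases}(1-s)t-st^2/2,&0\le t\le\theta,\\ 1-se^{\theta-t},&t\ge\theta.\end{cases}$$
The quadratic part is the extremal profile of [13] and [7].

At $t=\theta$, both pieces have value $1-s$, first derivative $s$ and second derivative $-s$. So $\varphi$ is $C^2$, and
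$$\kappa(t):=-\varphi''(t)=s\min\{1,e^{\theta-t}\}$$
is positive and nonincreasing. Using $s(2+\theta)=1$, one checks that
$$\varphi'(t)=\kappa(t)+s(\theta-t)_+,\qquad \varphi(t)+\tfrac s2(\theta-t)_+^2=1-\varphi'(t).\tag{9}$$

Let $O\subseteq X$ have $m$ elements. For $A\subseteq X$, put
$$x=\frac{|A\setminus O|}m,\quad y=\frac{|A\cap O|}m,\quad t=x+\min\{y,\varepsilon\},\quad z=(y-\varepsilon)_+.$$
Define
$$f_0(A)=\varphi(t)+z\varphi'(t),\qquad f_1(A)=f_0(A)+\tfrac s2(\theta-x-\varepsilon)_+^2.$$

**Admissibility.** Clearly $f_0(\emptyset)=0$, and $d$ is nonincreasing with values in $[0,s]$. Regard $f_0$ and $f_1$ as functions of $(x,y)\in[0,\infty)\times[0,1]$. On both sides of $y=\varepsilon$, (9) gives
$$\begin{aligned}
\partial_yf_0=\partial_yf_1&=\varphi'(t),\\
\partial_xf_0&=(1-z)\kappa(t)+s(\theta-t)_+,\\
\partial_xf_1&=(1-z)\kappa(t)+s\int_{\min\{y,\varepsilon\}}^{\varepsilon}\mathbf 1[x+a<\theta]\,da.
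\end{aligned}$$
Each expression is continuous, nonnegative, and nonincreasing in both $x$ and $y$. Hence both set functions are monotone submodular.

**Values.** Suppose $|A|\le m$ and $y\le\varepsilon$. Then $z=0$, $t\le1$ and $t\le x+\varepsilon$. By (9),
$$f_1(A)\le1-\varphi'(t)\le1-\varphi'(1)=2s=2-\sqrt2.\tag{10}$$
Suppose instead that $A\subseteq O$ and $y\ge1-\varepsilon$. Then $x=0$, $t=\varepsilon$ and $z\ge1-2\varepsilon$. By (9),
$$f_1(A)=1-(1-z)\varphi'(\varepsilon)\ge1-2\varepsilon.$$
So $\mathrm{OPT}\ge1-2\varepsilon$ by Lemma 9(iii).

**Indistinguishability.** Choose $L$ with $\varphi(L)\ge1-\varepsilon$. For large $K$ we have $|X|\ge6(L+1)m/\varepsilon$. Choose $O$ and $P$ uniformly and independently, and let
$$F_{\rm ref}(A\cup J)=\min\{1-\varepsilon,\varphi(|A|/m)+|J|/r\}.$$

Fix a query $A\cup J$. If $|A|\ge(L+1)m$, then $t\ge L$, so $F$ and $F_{\rm ref}$ both equal $1-\varepsilon$. Otherwise, by (8), we have $y\le\varepsilon$ except with probability $2^{-\varepsilon m}$, and then $f_0(A)=\varphi(|A|/m)$. Together with Lemma 9(i), this shows that the two answers differ with probability at most $2\cdot2^{-\varepsilon r}$.

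Fix the algorithm's random choices and run it on $F_{\rm ref}$. Its at most $Q$ queries and its output $S$ do not depend on $(O,P)$. Except with probability $(2Q+1)2^{-\varepsilon r}$, all answers agree with $F$ and $|A_S\cap O|\le\varepsilon m$. In that event the algorithm also outputs $S$ on $F$. Lemma 9(ii) and (10) then give $\operatorname{val}(S)\le2-\sqrt2+\varepsilon$.

For suitable $c$ and $K$, the exceptional probability is at most $\varepsilon$ when $Q\le e^{cM}$. Since $F\le1$, averaging gives a fixed pair $(O,P)$ on which the algorithm's expected value is at most $2-\sqrt2+2\varepsilon$. On that instance $\mathrm{OPT}\ge1-2\varepsilon$. ∎

### 5.4 Proof of part (c)

We use a hidden-set function of the type introduced in [14]. Assume $n\ge4k$. Put each element in $P$ independently with probability $q=(1+\varepsilon)m/k\le0.55$. Let $a=(1+\varepsilon)qm$, and define the monotone submodular functions
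$$F(A)=\min\bigl\{m,\ |A\setminus P|+\min\{a,|A\cap P|\}\bigr\},\qquad F_{\rm ref}(A)=\min\{m,|A|\}.$$

For a fixed query $A$, fix $A'\subseteq A$ of size $\min\{m,|A|\}$. If $|A'\cap P|\le a$, then
$$F_{\rm ref}(A)=F(A')\le F(A)\le F_{\rm ref}(A).$$
By the Chernoff bound, the two answers therefore differ with probability at most $e^{-\varepsilon^2qm/3}$.

Fix the algorithm's random choices and let $S$ be its output on $F_{\rm ref}$. Pad $S$ to size $k$, which cannot decrease its robust value. Chernoff bounds give
$$\Pr[|S\cap P|<m]\le e^{-\Omega(\varepsilon^2m)},\qquad \Pr[|V\setminus P|<k]\le e^{-\Omega(k)}.$$

So, except with probability $(Q+2)e^{-cm^2/k}$, the following all hold:

* the algorithm makes the same run on $F$;
* the adversary can leave exactly $m$ elements of $S\cap P$, whose value is at most $a$;
* $\mathrm{OPT}=m$, attained by any $k$ elements outside $P$.

In this event $\operatorname{val}(S)/\mathrm{OPT}\le(1+\varepsilon)^2m/k$. The quotient is always at most $1$, so averaging proves part (c). ∎

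## 6. Order-dependent objectives: proof of Theorem 5

Under (C), submodular minimization is not available. We replace it by a credit process.

**Algorithm.** Maintain the selected sequence $S$ and a subsequence $A$ of *active* elements. Both start empty. Time $t$ increases continuously from $0$.

* Each active $v$ earns credit at rate $h((v)\mid\text{the part of }A\text{ before }v)$. These rates are nonnegative and sum to $h(A)$.
* When the credit of $v$ reaches $1$, it leaves $A$ but stays in $S$.
* Whenever some $v\notin S$ satisfies $t\cdot h((v)\mid A)\ge1$, append it to both $A$ and $S$, with credit $0$.

Simultaneous events are processed one at a time. Stop at the time $t^*>0$ when $|S|=k$. If events cease before then, put $t^*=\infty$ and pad $S$ arbitrarily to length $k$.

There are at most $2k$ events. Between events $A$ is fixed, so $O(n)$ queries determine the next event. The total is $O(nk)$ queries.

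**An upper bound on OPT.** Fix $Z$ with $|Z|\le\tau$, and put $Y=S-Z$. Let $A_t$ be the active sequence at a time $t\in(0,t^*)$ at which no event occurs. Every $v\notin S$ satisfies $h((v)\mid A_t)<1/t$. Every element of $O_Z$ outside $Y$ is outside $S$. Hence (C) gives
$$\alpha\,\mathrm{OPT}\le h(A_t\oplus Y\oplus O_Z)\le h(A_t)+\frac{h(Y)}{\mu_3}+\frac m{\mu_1t}.\tag{11}$$

If $t^*=\infty$, all rates are zero after the last event, since otherwise another element would leave $A$. Letting $t\to\infty$ in (11) gives $h(Y)\ge\alpha\mu_3\mathrm{OPT}$, which suffices.

Suppose $t^*<\infty$. The total credit earned is $\int_0^{t^*}h(A_t)\,dt\le k$. So some non-event time $t\in(t^*/2,t^*)$ has $h(A_t)\le2k/t^*$. By (11),
$$\alpha\,\mathrm{OPT}\le\frac{h(Y)}{\mu_3}+\frac{4k}{\mu_1t^*}.\tag{12}$$

**A lower bound on $h(Y)$.** Split $Y$ into two subsequences: $Y_1$ contains the elements that have left $A$, and $Y_2$ contains those still active at the end.

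Let $Y^t$ be the subsequence of $Y$ that is active at time $t$. The predecessors of an element in $Y^t$ form a subsequence of its predecessors in $A_t$. By (C) and Lemma 6, the rates of the elements of $Y^t$ therefore sum to at most
$$\frac{h(Y^t)}{\mu_3}\le\frac{h(Y)}{\alpha\mu_3}.$$
Every element of $Y_1$ has earned credit $1$. Integrating over time gives $|Y_1|\le t^*h(Y)/(\alpha\mu_3)$.

Each element of $Y_2$ had marginal value at least $1/t^*$ when it was inserted, and all its predecessors in $Y_2$ were active then. The same two inequalities give
$$\frac{|Y_2|}{t^*}\le\frac{h(Y_2)}{\mu_3}\le\frac{h(Y)}{\alpha\mu_3}.$$

Since $|Y_1|+|Y_2|\ge m$, we obtain $1/t^*\le2h(Y)/(\alpha\mu_3m)$. Substituting in (12),
$$\alpha\,\mathrm{OPT}\le\Bigl(\frac1{\mu_3}+\frac{8k}{\alpha\mu_1\mu_3m}\Bigr)h(Y)\le\frac{9k}{\alpha\mu_1\mu_3m}\,h(Y).$$
This is the claimed ratio. ∎
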